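# Polynomial Coordinates and the Stability of Sublevel Set Estimates in Two Dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Background and Statement of Results

Let $S(x,y)$ be real-valued and smooth near the origin, with $S(0,0)=0$ and $\nabla S(0,0)=0$. Given a neighborhood $U$ of the origin and $\epsilon>0$, write

$$M_{S,U}(\epsilon)=|\{(x,y)\in U:\ |S(x,y)|<\epsilon\}|. \tag{1.1}$$

If the Taylor series of $S$ is not zero, there are $j>0$, $p\in\{0,1\}$, a neighborhood $U$ and a constant $C$ such that

$$M_{S,U}(\epsilon)\le C\epsilon^{j}|\ln\epsilon|^{p}\quad\text{for all sufficiently small }\epsilon. \tag{1.2}$$

The best such $j$ and $p$ are called the *growth index* of $S$ and its *multiplicity*; see [G1], [G2]. The stability problem asks whether (1.2) persists, with a uniform constant, when $S$ is perturbed.

Varchenko [V] showed that stability fails in three variables. In two variables, Karpushkin [K] proved it for real-analytic $S$ and perturbations with small holomorphic extensions, on a disk independent of the perturbation. Phong, Stein and Sturm [PSSt] gave another approach to the stability of the exponent. Ikromov, Kempe and Müller [IKeM] treated linear perturbations of smooth functions.

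General smooth perturbations were handled by Greenblatt [G2]. His proof puts $S$ in the superadapted coordinates of [G1], cuts a disk into curved triangles by a resolution of singularities algorithm, and subdivides these again according to the perturbation. In the later paper [G3] he determined the oscillation index of a generic $S+tf$, and proved uniform oscillatory integral estimates for those $f$ that leave the index and its multiplicity unchanged. That work uses superadapted coordinates, shears with fractional exponents, and a case analysis of the Newton polygon.

The purpose of this paper is to give a short proof of the main theorem of [G2], which is Theorem 1.1 there. The only result we use without proof, beyond calculus, is the one-dimensional Van der Corput lemma. We assume only the upper bound (1.2), so in particular $j$ and $p$ may be the growth index and multiplicity of $S$.

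**Theorem 1.1.** *Let $S$ be smooth, with $S(0,0)=0$ and $\nabla S(0,0)=0$, and suppose (1.2) holds. Then there are a positive integer $l$ and constants $\delta,C_S>0$ with the following property. Let $f$ be smooth near the origin, with $|\partial^\alpha f(0,0)|<\delta$ for all $|\alpha|\le l$. For each $t\in(-1,1)$, with at most $8/j$ exceptions, every sufficiently small disk $D$ centered at the origin satisfies*

$$M_{S+tf,D}(\epsilon)\le C_S\,\epsilon^{j}|\ln\epsilon|^{p}\qquad(0<\epsilon<\tfrac12). \tag{1.3}$$

As in [G2], the size of $D$ may depend on $S+tf$. The statement there allows an unspecified finite set of exceptional $t$. We bound its size, but do not address the question, raised in [G2], of whether it can be removed. The same proof also handles large perturbations.

**Theorem 1.2.** *Let $S$ be as in Theorem 1.1, and suppose its Hessian at the origin is neither positive nor negative definite. Let $f$ be any smooth function near the origin. For all real $t$, with at most $8/j$ exceptions, (1.3) holds on some disk $D$ with a constant that may depend on $S+tf$.*

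This corresponds to Theorem 1.2 of [G2], whose proof treats degenerate $S$. The arXiv version states that theorem whenever $S$ and $f$ are not both Morse, which is slightly too generous. For $S=x^2+y^2$ and $f=x^2$, a logarithm appears for every $t<-1$.

We now describe the proof. Put $d=1/j$, and give $x$ and $y$ the weights $1$ and $m$. Suppose the terms of lowest weight of a function have weight at most $d(1+m)$, and that their sum vanishes to order at most $d$ away from the origin. Then a single dyadic decomposition estimates the sublevel sets on a whole neighborhood of the origin. We find one polynomial coordinate change and one $m$ that put $S+tf$ in this position for all but finitely many $t$. If the lowest weight is less than $d(1+m)$, the constant can be made small by shrinking the disk. If it equals $d(1+m)$, we show that the coordinates come from a finite list depending only on $S$, and this gives the uniform constant.

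Several ingredients are known. Dyadic decomposition and rescaling by weighted dilations are standard, and are used for instance in [IKeM] and [IM2]. Our coordinate changes follow Varchenko's algorithm [V], [IM1]. Versions of that algorithm for several functions at once appear in [G3] and, for complex ideals, in [CV]. Lemma 3.2 is a form of Lemma 3.1 of [G3], with the same Wronskian idea, and our two cases parallel the distinction made there between good directions and the others. The simplification comes from stopping the algorithm at the fixed threshold $d$ supplied by (1.2), and from the finite list just mentioned. The algorithm then ends after boundedly many steps, and neither adapted coordinates nor any resolution of singularities is needed.

## 2. Lemmas about weighted dilations and Van der Corput estimates

From now on $j$ and $p$ are fixed and $d=1/j$. In this section we also fix a real number $m\ge1$.

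The *weight* of $x^ay^b$ is $a+mb$. For $g$ smooth near the origin, $v_m(g)$ denotes the least weight occurring in its Taylor series, with $v_m(g)=\infty$ if the series is zero. The sum of the terms of that weight is the *leading part* of $g$. A polynomial whose terms all have weight $v$ is *$m$-homogeneous of degree $v$*. By a *zero* of such a polynomial we always mean a real zero other than the origin. Its *order* is the usual order of vanishing in two variables, which is infinite for the zero polynomial.

The dilation $T_r(x,y)=(rx,r^my)$ multiplies areas by $r^{1+m}$. An $m$-homogeneous polynomial $P$ has constant order along each orbit $\{T_rz:r>0\}$. Every orbit other than the origin contains a point $(0,\pm1)$ or $(\pm1,y)$, so a nonzero $P$ vanishes on only finitely many orbits.

Let $Q=[-1,1]^2$ and $\Omega=Q\setminus T_{1/2}Q$. We call the numbers $1,\frac12,\frac14,\dots$ *dyadic*. For dyadic $\rho$, the sets $T_r\Omega$ with $r\le\rho$ dyadic partition $T_\rho Q\setminus\{0\}$.

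By Taylor's formula, $v_m(g)\ge w$ implies that $g\circ T_r=O(r^w)$ on compact sets as $r\to0$. Suppose now that $v_m(g)\ge v$, and let $P$ be the sum of the terms of $g$ of weight $v$. Applying this bound to $g-P$ and its derivatives gives a $\theta>0$ such that

$$g_r:=r^{-v}\,g\circ T_r=P+O(r^\theta) \tag{2.1}$$

in $C^N(K)$, for every $N$ and every compact $K$. A change of variables gives

$$|\{z\in T_r\Omega:|g(z)|<\epsilon\}|=r^{1+m}\,|\{z\in\Omega:|g_r(z)|<s\}|,\qquad s=\epsilon r^{-v}. \tag{2.2}$$

When $v=d(1+m)$, the factor $r^{1+m}$ equals $\epsilon^{1/d}s^{-1/d}$.

We use the following classical form of Van der Corput's lemma; see section 2 of [CaCWr].

**Lemma 2.1.** *If $i\ge1$ and $h$ is a real $C^i$ function with $|h^{(i)}|\ge c>0$ on an interval $I$, then $|\{u\in I:|h(u)|<s\}|\le C_i(s/c)^{1/i}$, where $C_i$ depends only on $i$.*

**Definition.** Let $P$ be $m$-homogeneous of degree $v$. We call $P$ *subcritical* if $v<d(1+m)$ and all its zeros have order at most $d$. We call $P$ *borderline* if $v=d(1+m)$ and all its zeros have order at most $d$ when $p=1$, or less than $d$ when $p=0$.

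**Lemma 2.2.** *Let $R$ be smooth near the origin. In both parts, $0<\epsilon<\frac12$ and $V$ is a sufficiently small neighborhood of the origin, depending on $R$ but not on $\epsilon$.*

**a)** *If the leading part of $R$ is subcritical, then $M_{R,V}(\epsilon)\le\epsilon^{1/d}|\ln\epsilon|^p$.*

**b)** *For each borderline $P$, of degree $v$, there are $\eta_P,C_P>0$ with the following property. If $v_m(R)\ge v$ and the coefficients of weight $v$ in $R$ differ from those of $P$ by less than $\eta_P$, then $M_{R,V}(\epsilon)\le C_P\,\epsilon^{1/d}|\ln\epsilon|^p$.*

**Proof.** In part a), let $P$ be the leading part of $R$ and $v$ its degree. Take $k=d$, except in part b) with $p=0$, where we take a real $k\in(0,d)$ that bounds the orders of the zeros of $P$.

At each point of $\overline\Omega$, some directional derivative $\partial_e^iP$ with $0\le i\le k$ is nonzero. So we can cover $\overline\Omega$ by finitely many disks, on each of which one such derivative is bounded away from zero. The same bounds, halved, hold for every $G$ that is close enough to $P$ in $C^{\lfloor k\rfloor}$ on these disks. Apply Lemma 2.1 on the chords parallel to $e$ and integrate, noting that a disk with $i=0$ contributes nothing for small $s$. This gives

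$$|\{z\in\Omega:|G(z)|<s\}|\le C\min(1,s^{1/k})\qquad(s>0),$$

where $C$ does not depend on $G$.

If $\eta_P$ is small enough, (2.1) allows us to take $G=R_r$ for all small $r$. Summing (2.2), we find that for every sufficiently small dyadic $\rho$,

$$M_{R,T_\rho Q}(\epsilon)\le C\sum_{r\le\rho\ \rm dyadic}r^{1+m}\min\big(1,(\epsilon r^{-v})^{1/k}\big). \tag{2.3}$$

In part a), the right side is at most $C\epsilon^{1/d}\sum_{r\le\rho}r^{1+m-v/d}$. The exponent of $r$ is positive, so the claim follows by taking $\rho$ small.

In part b), the right side equals

$$C\epsilon^{1/d}\sum_s\min\big(s^{-1/d},\,s^{1/k-1/d}\big),$$

where $s=\epsilon r^{-v}$ runs through a geometric progression of ratio $2^v$, and $s\ge\epsilon$. The terms with $s\ge1$ have bounded sum. If $p=0$, so do the terms with $s<1$, because $k<d$. If $p=1$, there are $O(|\ln\epsilon|)$ terms with $s<1$, each equal to $1$. None of these bounds depends on $R$ or $\rho$. ∎

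The next lemma is a partial converse, and contains everything we need from (1.2).

**Lemma 2.3.** *If a smooth function $g$ satisfies (1.2), then $v_m(g)\le d(1+m)$. If equality holds, the leading part of $g$ is borderline.*

**Proof.** If $v_m(g)\ge w>0$, then $|g|\le Cr^w$ on $T_rQ$, a set of area $4r^{1+m}$. Hence $M_{g,U}(\epsilon)\ge c\epsilon^{(1+m)/w}$, and (1.2) forces $w\le d(1+m)$.

Suppose now that $v=v_m(g)=d(1+m)$, and that the leading part $P$ has a zero of order $k\ge d$. We must show that $k=d$ and $p=1$. The orbit of the zero contains a compact arc in the interior of $\Omega$. At distance at most $u$ from this arc we have $|P|\le Cu^k$. Therefore

$$|\{z\in\Omega:|P(z)|<s/2\}|\ge cs^{1/k}\qquad(0<s\le1).$$

With $\theta$ as in (2.1), fix $\sigma\in(0,1)$ such that $\sigma<(1-\sigma)\theta/v$. Consider the dyadic $r$ for which $s=\epsilon r^{-v}$ lies in $[\epsilon^\sigma,1]$. They satisfy $r\le\epsilon^{(1-\sigma)/v}$. So for small $\epsilon$ we have $T_r\Omega\subset U$, and the error in (2.1) is less than $s/2$ on $\Omega$. By (2.2),

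$$M_{g,U}(\epsilon)\ge c\,\epsilon^{1/d}\sum_{\epsilon^\sigma\le s\le1}s^{1/k-1/d}.$$

The sum has at least $c|\ln\epsilon|$ terms, and the smallest $s$ is at most $2^v\epsilon^\sigma$. If $k>d$, that one term is at least a constant times a negative power of $\epsilon$, contradicting (1.2). So $k=d$. Every term then equals $1$, and (1.2) forces $p=1$. ∎

## 3. The coordinate change algorithm

Let $S$ be as in Theorem 1.1, and let $f$ be any smooth function near the origin. A *chart* is a pair $(\Phi,m)$, where $m\ge1$ and $\Phi$ is an area-preserving polynomial diffeomorphism of $\mathbf R^2$ fixing the origin. Given a chart, put

$$v=\min\big(v_m(S\circ\Phi),\,v_m(f\circ\Phi)\big).$$

Let $A$ and $B$ be the sums of the terms of weight $v$ in $S\circ\Phi$ and $f\circ\Phi$ respectively. One of them may be zero, but not both. Since $S\circ\Phi$ also satisfies (1.2), Lemma 2.3 shows that in every chart

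$$v\le v_m(S\circ\Phi)\le d(1+m). \tag{3.1}$$

Since $v_1(S)\ge2$, this gives $d\ge1$. Let $n\ge2$ be the least integer greater than $d$. A *bad point* of the chart is a point $z\ne0$ at which $A$ and $B$ both vanish to order at least $n$.

**Lemma 3.1.** *There is a finite set $\mathcal F$ of charts, independent of $f$ and each satisfying $v_m(S\circ\Phi)=d(1+m)$, with the following property. For every $f$ there is a chart with no bad points, and this chart belongs to $\mathcal F$ if $v=d(1+m)$.*

**Proof.** Start with the chart $({\rm id},1)$. As long as there is a bad point $z=(x_0,y_0)$, perform the two steps below. The first step requires that either $m=1$, or $m$ is an integer and $x_0\ne0$. This holds at the start, and we will check that it persists.

*Step 1: move $z$ to the $x$-axis.* If $m=1$, let $\psi$ be the rotation with $\psi(|z|,0)=z$. Otherwise let $\psi(x,y)=(x,y+cx^m)$, with $c=y_0/x_0^m$. Note that $\psi$ depends only on the orbit of $z$. Replace $\Phi$ by $\Phi\circ\psi$. Since $\psi$ commutes with the dilations, $v$ is unchanged and $A,B$ become $A\circ\psi,B\circ\psi$. There is now a bad point on the $x$-axis. The coefficient of each $y^b$ in $A$ or $B$ is a multiple of a single power of $x$, so $A$ and $B$ are both divisible by $y^n$.

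*Step 2: increase $m$.* Consider all monomials $x^ay^b$ occurring in the Taylor series of $S\circ\Phi$ or $f\circ\Phi$. Let $w_+(\mu)$ be the minimum of $a+\mu b$ over those with $b\ge n$, and $w_-(\mu)$ the minimum over those with $b<n$. Step 1 gives $w_+(m)<w_-(m)$. On the other hand, for $\mu>m_*:=d/(n-d)$ we have

$$w_+(\mu)\ge n\mu>d(1+\mu),$$

so (3.1) gives $w_-(\mu)<w_+(\mu)$. Both functions are therefore finite, and they are continuous. Hence they agree at some $\mu\in(m,m_*]$. Replace $m$ by this $\mu$.

*The steps can be repeated.* In the new chart, $A$ and $B$ between them contain monomials $x^ay^b$ and $x^{a'}y^{b'}$ with $b\ge n>b'$. Both have weight $v\le d(1+m_*)$. Thus $m=(a'-a)/(b-b')$ lies in a finite set $W$ of rational numbers depending only on $d$.

Since $b>d$ and $a+mb\le d(1+m)$, we have $a<d$. The first monomial therefore rules out bad points on the $y$-axis, and the second rules them out on the $x$-axis.

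Suppose there is a bad point $(x_0,y_0)$, so that $x_0y_0\ne0$. Write $m=u/q$ in lowest terms, where $u>q\ge1$, and let $P$ be one of $A,B$ that is nonzero. The exponents of $x$ in $P$ are distinct and congruent modulo $u$. So $P(x,y_0)=x^eh(x^u)$ for a nonzero polynomial $h$, which vanishes to order at least $n$ at $x_0^u$. Comparing degrees gives

$$nu\le v\le d(1+m)<n(1+u/q).$$

If $q\ge2$ this yields $u<2$, which is impossible. So $m$ is an integer, as Step 1 requires.

Step 1 is performed at strictly increasing integers $m\le m_*$. The process therefore stops after at most $m_*$ rounds, at a chart with no bad points.

*Finiteness.* Suppose the final chart satisfies $v=d(1+m)$. By (3.1), it also satisfies $v_m(S\circ\Phi)=d(1+m)$. We claim that in every round, the point $z$ was a zero of the leading part of the function $S\circ\Phi$ itself.

Suppose this failed in the round with weights $(1,i)$. After Step 1 of that round, the leading part of $S\circ\Phi$ for these weights contains a pure power $x^a$, and $a\le d(1+i)$ by (3.1). All later shears have exponents greater than $i$, so they do not alter this leading part. Hence $x^a$ is still present in the final chart, where

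$$v\le a\le d(1+i)<d(1+m).$$

This is a contradiction, and the claim follows.

The leading part of $S\circ\Phi$ is nonzero and vanishes on only finitely many orbits. So, given the current chart, there are finitely many possibilities for $\psi$, and their list does not involve $f$. The next value of $m$ lies in $W$, and there are at most $m_*$ rounds. Thus, as $f$ ranges over all smooth functions, only finitely many final charts with $v=d(1+m)$ occur. Let $\mathcal F$ be the set of these. ∎

The next lemma is the only source of exceptional values of $t$.

**Lemma 3.2.** *Let $A$ and $B$ be $m$-homogeneous of degree $v\le d(1+m)$, and let $k\ge2$ be an integer. Suppose there is no point $z\ne0$ at which both vanish to order at least $k$. Then for all but at most $8d$ real numbers $t$, the polynomial $A+tB$ is nonzero and all its zeros have order less than $k$.*

**Proof.** If $A$ and $B$ are linearly dependent, they are multiples of one polynomial whose zeros have order less than $k$. Then $A+tB$ is a nonzero multiple of that polynomial for all but at most one $t$.

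Suppose they are independent. A given point $z\ne0$ can be a zero of $A+tB$ of order at least $k$ for at most one $t$, since otherwise $A$ and $B$ would both vanish to order at least $k$ there. By dilation, we need only consider $z=(0,\pm1)$ and $z=(\pm1,y)$.

The polynomials $A(1,y)$ and $B(1,y)$ are independent and have degree at most $v/m\le2d$. So their Wronskian is nonzero and has degree at most $4d-1$. It vanishes at every multiple root of $A(1,y)+tB(1,y)$, whatever the value of $t$. The same applies on the line $x=-1$. Hence at most $2+2(4d-1)=8d$ points $z$ can occur, each for at most one $t$. ∎

## 4. The proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** We first choose the constants. For each $(\Phi,m)\in\mathcal F$, the leading part $P$ of $S\circ\Phi$ is borderline by Lemma 2.3, so Lemma 2.2b) provides $\eta_P$ and $C_P$. Let $C_S$ be the largest of $1$ and the finitely many $C_P$, and let $l=\lceil d(1+m_*)\rceil$.

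For a chart in $\mathcal F$, the Taylor coefficients of $f\circ\Phi$ of weight $d(1+m)$ are fixed linear combinations of the numbers $\partial^\alpha f(0,0)$ with $|\alpha|\le l$. Choose $\delta$ so that the hypothesis on $f$ makes these coefficients smaller than $\eta_P$ in absolute value, for every chart in $\mathcal F$.

Given such an $f$, take the chart $(\Phi,m)$ from Lemma 3.1 and put $R=(S+tf)\circ\Phi$. Then $v_m(R)\ge v$, and the terms of $R$ of weight $v$ add up to $A+tB$. By (3.1) there are two cases.

If $v<d(1+m)$, apply Lemma 3.2 with $k=n$, which is allowed because the chart has no bad points. For all but at most $8d$ values of $t$, the polynomial $A+tB$ is the leading part of $R$ and is subcritical. Lemma 2.2a) then applies to $R$.

If $v=d(1+m)$, the chart belongs to $\mathcal F$, and $A$ is the corresponding polynomial $P$. For every $|t|<1$, the coefficients of $tB$ are smaller than $\eta_P$ in absolute value. Lemma 2.2b) then applies to $R$.

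In both cases there is a neighborhood $V$ of the origin such that

$$M_{R,V}(\epsilon)\le C_S\,\epsilon^{1/d}|\ln\epsilon|^p\qquad(0<\epsilon<\tfrac12).$$

Since $\Phi$ preserves area, (1.3) holds for every disk $D\subset\Phi(V)$ centered at the origin. ∎

**Proof of Theorem 1.2.** First note that $(d,p)\ne(1,0)$. Otherwise Lemma 2.3 with $m=1$ would show that the quadratic part of $S$ has no zeros, making the Hessian definite.

Take the chart from Lemma 3.1. The case $v<d(1+m)$ is handled as above, since that argument did not use the smallness of $f$ or $t$.

If $v=d(1+m)$, then $A$ is borderline by Lemma 2.3. This means that its zeros have order less than $k$, where $k=n$ if $p=1$ and $k=\lceil d\rceil$ if $p=0$. In either case $k\ge2$. By Lemma 3.2, $A+tB$ is borderline for all but at most $8d$ values of $t$. Lemma 2.2b) with $P=A+tB$ now gives the estimate for $(S+tf)\circ\Phi$, and hence for $S+tf$. ∎
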